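\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{leftmargin=*,noitemsep}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tw}{\operatorname{tw}}

\title{Pachner moves between $3$-manifold triangulations of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many hard problems about a triangulated $3$-manifold become tractable when the dual graph has small treewidth.
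Pachner's theorem lets us pass between any two triangulations of a manifold, but it gives no control over the treewidth along the way.
We prove that there is a function $f$ such that any two triangulations of the $3$-sphere with treewidth at most $k$ are joined by Pachner moves through triangulations with treewidth at most $f(k)$, however many tetrahedra they have.
The same function works for every closed orientable irreducible non-Haken $3$-manifold.
For the remaining closed orientable hyperbolic $3$-manifolds, we obtain a bound that depends only on $k$ and the manifold.
\end{abstract}

\paragraph{Keywords} Computational topology, $3$-manifolds, triangulations, Pachner moves, treewidth, thin position

\section{Introduction}\label{sec:intro}

Suppose that we wish to turn one simple triangulation of a $3$-manifold into another, using only local moves.
How complicated must the intermediate triangulations be?
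There are two natural ways to measure this.
\begin{itemize}
\item We can count tetrahedra. This version of the question has been studied both theoretically~\cite{King,Mijatovic} and experimentally~\cite{Burton}; see~\cite{Hard} for recent work.
\item We can use the \emph{treewidth} of the dual graph. This parameter governs the running time of dynamic programming algorithms, such as those for Turaev-Viro invariants~\cite{BMS} and for properties expressible in monadic second-order logic~\cite{BurtonDowney}.
\end{itemize}
This paper concerns the second version, for which we know of no earlier bound that is independent of the number of tetrahedra.

\subsection{Pachner moves and treewidth}

The \textbf{Pachner moves} in dimension three are:
\begin{itemize}
\item the \textbf{1-4 move}, which cones the boundary of a tetrahedron to a new vertex;
\item the \textbf{2-3 move}, which retriangulates two distinct adjacent tetrahedra using three tetrahedra and one new edge; and
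\item their inverses, the \textbf{4-1} and \textbf{3-2 moves}.
\end{itemize}
These moves connect all the triangulations of a closed $3$-manifold~\cite{Pachner}.
For the $3$-sphere, Mijatovi\'c~\cite{Mijatovic} showed that $2^{O(t^2)}$ moves suffice to simplify a triangulation with $t$ tetrahedra.
Any estimate of this kind bounds the intermediate treewidth, but only in terms of $t$.
This is a real limitation, because triangulations of a fixed treewidth can be arbitrarily large.
They can also contain a lot of topology: a triangulated $3$-sphere of small treewidth may have the exterior of a connected sum of arbitrarily many trefoils as a subcomplex.

\subsection{Narrow sequences}

Call a sequence of Pachner moves \textbf{$w$-narrow} if every triangulation in it has treewidth at most $w$.
Our main result (Theorem~\ref{thm:main}) says that two triangulations of treewidth at most $k$ of a closed orientable irreducible non-Haken $3$-manifold are joined by an $f(k)$-narrow sequence.
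The function $f$ is universal: it depends on neither the triangulations nor the manifold.
For Haken manifolds with no incompressible torus, we prove the same statement with a function that depends on the manifold.

The proof cuts the manifold into pieces of bounded size, and then simplifies this decomposition using thin position.
The maps that glue the pieces together can be arbitrarily complicated, and we never try to simplify them.
Instead, we store them in long chains of triangulated collars.
Such a chain costs almost nothing in treewidth, and we can always move a change of coordinates out of a piece and into the chains beside it.

Our result has limits.
The function $f$ comes from finiteness arguments, and we give no estimate for it.
We also do not treat reducible manifolds, and toroidal manifolds are covered only conditionally.
Section~\ref{sec:open} discusses what remains.

The closest earlier work, and the ideas that we take from it, are as follows.
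\begin{itemize}
\item Husz\'ar, Spreer and Wagner~\cite{HSW} showed that a triangulation of small treewidth yields a generalised Heegaard splitting of small genus; for non-Haken manifolds, they deduced a bound on the Heegaard genus. See also~\cite{dMPSS}.
Conversely, Husz\'ar and Spreer~\cite{HS} turned Heegaard splittings into triangulations of small width, using the layered triangulations of Jaco and Rubinstein~\cite{JR}.
We follow both constructions in outline.
Those papers produce new triangulations or surfaces; our task is to reach them by Pachner moves with controlled treewidth, and to compare the different outcomes.
\item Our simplification of splittings is the thin position of Scharlemann and Thompson~\cite{STthin}, in the tree-like form of~\cite{SSS}.
Presenting $3$-manifolds by elementary pieces and mapping classes, subject to local relations, is a familiar idea from topological quantum field theory; for instance, see~\cite{Juhasz}.
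\end{itemize}

\section{Preliminaries}\label{sec:prelims}

We work in the piecewise linear category.
All $3$-manifolds are compact and orientable, and all surfaces inside them are closed and orientable, unless they are explicitly discs or annuli.

\subsection{Triangulations and treewidth}

A \textbf{triangulation} of a closed $3$-manifold $\M$ is a finite set of tetrahedra whose faces are glued in pairs, with no edge identified with itself in reverse, so that the quotient is $\M$.
It need not be simplicial.
The \textbf{dual graph} has a node for each tetrahedron and an arc for each pair of glued faces.

A \textbf{tree decomposition} of a graph assigns a set of nodes, called a \emph{bag}, to each vertex of a tree.
The two ends of each arc must share a bag, and the bags containing any given node must form a non-empty subtree.
The \textbf{treewidth} is the least possible size of the largest bag, minus one.
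We write $\tw(\T)$ for the treewidth of the dual graph of $\T$, and we write $\T\sim_w\U$ if a $w$-narrow sequence joins $\T$ to $\U$.

We need the following facts about a graph $G$.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G:add} Passing to a subgraph does not increase the treewidth. Adding $m$ nodes, with any arcs incident to them, increases it by at most $m$.
\item\label{G:blow} Suppose that we map the nodes of $G$ to those of $G'$, at most $m$-to-one, so that adjacent nodes have equal or adjacent images. Then $\tw(G)+1\leqslant m(\tw(G')+1)$.
\item\label{G:cycle} If $G$ has first Betti number at most $b$, then $\tw(G)\leqslant b+1$.
\item\label{G:tree} Suppose that we place the nodes of $G$ at the vertices of a tree of maximum degree three, with at most $m$ nodes at each vertex. If each edge of the tree separates the ends of at most $m$ arcs, then $\tw(G)\leqslant 7m$.
\item\label{G:carve} If $G$ has maximum degree four and $\tw(G)\leqslant k$, then there is a rooted binary tree whose leaves are the nodes of $G$, such that at most $4(k+1)$ arcs leave the set of leaves below any vertex.
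\end{enumerate}
The first three are elementary, and the last is due to Bienstock~\cite{Bienstock}.
For~\ref{G:tree}, let the bag at a vertex contain the nodes placed there, together with the ends of all arcs separated by an incident edge of the tree.

\subsection{Subdivisions and substitutions}

A stellar subdivision at a triangle that meets two distinct tetrahedra is a 1-4 move followed by a 2-3 move.
There is a similar well-known recipe for an edge $ab$ surrounded by $m\geqslant2$ distinct tetrahedra $abu_iu_{i+1}$, with indices modulo $m$.
\begin{enumerate}[label=(\arabic*)]
\item Perform a 1-4 move on $abu_mu_1$, creating a vertex $v$.
\item Perform 2-3 moves across $abu_1,\ldots,abu_{m-2}$ in turn.
\item Perform a 3-2 move on $ab$.
\end{enumerate}
These recipes realise barycentric subdivision by Pachner moves (see~\cite{Mijatovic,RST}), and we check that they do so narrowly.

\begin{lemma}\label{lem:bary}
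If $\tw(\T)\leqslant k$, then $\T$ is joined to its barycentric subdivision by a $(24k+26)$-narrow sequence.
\end{lemma}

\begin{proof}
Subdivide at every tetrahedron of $\T$, then at every triangle of $\T$, and then at every edge of $\T$.
At each step, the tetrahedra around the relevant simplex are distinct, so the recipes apply.

Except while an edge is being subdivided, every current tetrahedron lies inside a tetrahedron of $\T$, and we assign it to that tetrahedron.
While the edge $ab$ is being subdivided, assign $avu_iu_{i+1}$ and $bvu_iu_{i+1}$ to the tetrahedron of $\T$ that contained $abu_iu_{i+1}$.
Set aside the two tetrahedra that contain all of $a$, $b$ and $v$.
The assignment is at most $24$-to-one and respects adjacency, so the bound follows from~\ref{G:add} and~\ref{G:blow}.
\end{proof}

\begin{definition}
Let $X$ be a finite pure $3$-dimensional simplicial complex in which every triangle lies in one or two tetrahedra.
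Let $\partial X$ be the union of the triangles that lie in only one.
We call $X$ a \textbf{patch} if $X-\partial X$ is a $3$-manifold without boundary; the complex $\partial X$ itself may be singular.
A patch \textbf{occurs} in $\T$ if some distinct tetrahedra of $\T$ are glued to one another as in $X$ along all triangles outside $\partial X$.

A \textbf{substitution rule} is a homeomorphism $X\to X'$ of patches that restricts to a simplicial isomorphism $\partial X\to\partial X'$.
We apply it by replacing an occurrence of $X$ with $X'$, using this isomorphism to reglue the boundary triangles.
\end{definition}

\begin{lemma}\label{lem:sub}
For every finite set of substitution rules, there is a constant $m$ with the following property.
If $\U$ is obtained from $\T$ by applying one of the rules, then $\T\sim_{\tw(\T)+m}\U$.
\end{lemma}

\begin{proof}
Two triangulations of a dimensionally homogeneous polyhedron that agree on a subpolyhedron are related by stellar subdivisions and their inverses that leave the subpolyhedron unchanged~\cite[Theorem~3.2.B]{TV}.
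Together with the recipes above, this shows that each rule $X\to X'$ is realised by Pachner moves that leave $\partial X$ unchanged.
(For manifolds with boundary, this is a theorem of Casali~\cite{Casali}.)
Fix such a sequence for each rule, and let $m$ be the largest number of tetrahedra that appears in any of them.

The same moves can be performed on any occurrence of $X$.
Each intermediate triangulation consists of the tetrahedra of $\T$ outside $X$, together with at most $m$ others.
Now apply~\ref{G:add}.
\end{proof}

\subsection{Compression bodies and splittings}

A \textbf{compression body} $C$ is a connected $3$-manifold obtained as follows.
Take a product $F\times[0,1]$ and some balls, and attach $1$-handles to $F\times\{1\}$ and to the balls.
We write $\partial_-C=F\times\{0\}$ and $\partial_+C=\partial C-\partial_-C$.
The surface $F$ may be empty, in which case $C$ is a handlebody; it may also be disconnected, or have sphere components.
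The homeomorphism type of $C$ is determined by the genera of its boundary components.

A \textbf{Heegaard surface} in a connected $3$-manifold cuts it into two compression bodies, and is $\partial_+$ of both.
Such a surface exists for every prescribed partition of the boundary components between the two sides.

A \textbf{decomposition} of $\M$ is an embedded surface $S$, usually disconnected.
Its \textbf{pieces} are the components of the manifold obtained by cutting $\M$ along $S$.
Its \textbf{graph} has a node for each piece and an arc for each component of $S$.
The first Betti number of this graph is at most $b_1(\M)$.

\begin{definition}
A \textbf{splitting} of a closed irreducible $3$-manifold is a decomposition into compression bodies such that:
\begin{itemize}
\item each component is either \textbf{thick}, meaning that it is $\partial_+$ of the pieces on both sides, or \textbf{thin}, meaning that it lies in $\partial_-$ of the pieces on both sides;
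\item each component other than a thin sphere has a transverse orientation, and in each piece $\partial_+$ points outwards and the oriented components of $\partial_-$ point inwards, or vice versa; and
\item the oriented arcs of the graph form no directed cycle.
\end{itemize}
A thick component $H$ is \textbf{weakly reducible} if there are two disjoint essential curves in $H$ that bound discs in the pieces on opposite sides of $H$.
\end{definition}

We use the following known results.
As usual, a closed irreducible $3$-manifold is \textbf{Haken} if it contains an incompressible surface of positive genus, and \textbf{atoroidal} if it contains no incompressible torus.
An irreducible non-Haken manifold has $b_1=0$.

\begin{theorem}\label{thm:mcg}
The group of isotopy classes of homeomorphisms is finitely presented for every closed orientable surface \textup{\cite{FM}}, and is finitely generated for every compact orientable $3$-manifold \textup{\cite{HM,McCullough}}.
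\end{theorem}

The second statement uses geometrisation to handle closed prime summands; see~\cite{HongM}.

\begin{theorem}[Waldhausen~\cite{Waldhausen}; Scharlemann and Thompson~\cite{STprod}]\label{thm:standard}
Up to isotopy, the $3$-sphere has one Heegaard surface of each genus.
For a closed connected orientable surface $F$, the product $F\times[0,1]$ has finitely many Heegaard surfaces of each genus up to homeomorphism.
\end{theorem}

\begin{theorem}[Casson and Gordon~\cite{CG}; Scharlemann and Thompson~\cite{STthin}; see also~\cite{SSS}]\label{thm:thin}
Suppose that a splitting has no thin sphere, no piece that is a product, and no weakly reducible thick component.
Then every thin component is incompressible.
\end{theorem}

\begin{theorem}[Haken; see~\cite{Hempel}]\label{thm:haken}
For every closed irreducible $\M$, there is a number $h(\M)$ with the following property.
If a decomposition consists of more than $h(\M)$ incompressible surfaces of positive genus, then one of its pieces is a product between two distinct components.
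\end{theorem}

We take $h(\M)=0$ when $\M$ is non-Haken.

\begin{theorem}\label{thm:stab}
Let $\M$ be closed and irreducible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\M$ is non-Haken, then any two Heegaard surfaces of genus at most $g$ have a common stabilisation of genus at most $13g$.
\item If $\M$ is Haken and atoroidal, then there is a function $s_\M$ such that any two Heegaard surfaces of genus at most $g$ have a common stabilisation of genus at most $s_\M(g)$.
\end{enumerate}
\end{theorem}

Part~(a) follows from the bound $5p+8q-9$ of Rubinstein and Scharlemann~\cite{RS} for genera $p\leqslant q$, together with the classifications for the $3$-sphere and lens spaces~\cite{BO,Waldhausen}.
For part~(b), Li~\cite{Li} proved that $\M$ has finitely many Heegaard surfaces of each genus up to isotopy, and the Reidemeister-Singer theorem gives these a common stabilisation.

\section{Narrow sequences of Pachner moves}\label{sec:main}

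The goal of this section is to prove the following.

\begin{theorem}\label{thm:main}
Let $\M$ be a closed orientable irreducible $3$-manifold, and let $\T$ and $\U$ be triangulations of $\M$ with treewidth at most $k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\M$ is non-Haken, then $\T\sim_{f(k)}\U$, where $f$ is a universal function.
\item If $\M$ is atoroidal, then $\T\sim_{f_\M(k)}\U$, where the function $f_\M$ depends only on $\M$.
\end{enumerate}
\end{theorem}

In Section~\ref{subsec:assemblies}, we associate triangulations to decompositions, and show that small changes to a decomposition give narrow sequences.
In Section~\ref{subsec:reach}, we show that every triangulation of small treewidth can be brought into this form.
The rest of the argument, in Sections~\ref{subsec:thinning} and~\ref{subsec:proof}, deals only with surfaces.

\subsection{Chains and assemblies}\label{subsec:assemblies}

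We begin by fixing some building blocks once and for all.
Each block is a simplicial complex whose boundary is a full subcomplex, so gluing blocks along boundary components produces simplicial complexes.

For each $g$, fix a simplicial triangulation $\Sigma_g$ of the surface of genus $g$.
A \textbf{parametrisation} of a connected surface $F$ is a homeomorphism $\Sigma_g\to F$.
Using Theorem~\ref{thm:mcg}, fix a finite presentation of the group of all mapping classes of $\Sigma_g$, with the identity $e$ among the generators.

For each generator $a$, choose a representative homeomorphism, and a triangulation of $\Sigma_g\times[0,1]$ for which the parametrisations $x\mapsto(x,0)$ and $x\mapsto(a(x),1)$ are simplicial.
This is the block for $a$.
The block for the formal inverse $a^{-1}$ is the same block turned upside down.
A \textbf{chain} is obtained from a non-empty word by gluing the corresponding blocks end to end.
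Thus a chain is a product, and its two end parametrisations differ by the mapping class that the word represents.

For each homeomorphism type of connected $3$-manifold $Z$, fix a triangulation $\widehat Z$, together with a simplicial parametrisation of each boundary component.
We call $\widehat Z$ the \textbf{model} of $Z$.

\begin{definition}
Let $S$ be a decomposition of $\M$.
Choose a homeomorphism $\varphi_Z\colon\widehat Z\to Z$ for each piece $Z$.
Each component of $S$ then receives parametrisations $p_0$ and $p_1$ from its two sides.
Join the corresponding boundary components of the models by a chain that represents $p_0^{-1}p_1$.
The resulting triangulation of $\M$ is an \textbf{assembly} for $S$.

If $X$ is a $3$-manifold with parametrised boundary, and $F$ is a possibly empty surface in its interior, then we define a \textbf{relative assembly} for $(X,F)$ in the same way.
The only difference is that we also attach a chain to each boundary component, to convert the parametrisation coming from the model into the given one.
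\end{definition}

Isotopic decompositions have the same assemblies.
A relative assembly is a patch, and it is homeomorphic to $X$ by a map that respects the boundary parametrisations.
Since two chains glued end to end form a chain, we have the following.

\begin{observation}\label{obs:relative}
Take an assembly for $S$ that uses the homeomorphism $\varphi_Z$.
Replace the model $\widehat Z$ with a relative assembly for $(\widehat Z,F)$ that uses homeomorphisms $\psi_i$.
This is a substitution, and the result is an assembly for $S\cup\varphi_Z(F)$ that uses the homeomorphisms $\varphi_Z\psi_i$.
\end{observation}

We say that a pair $(X,F)$ has \textbf{size at most $n$} if $X$ has a simplicial triangulation with at most $n$ tetrahedra in which $F$ is a subcomplex.
The size of $X$ is that of $(X,\varnothing)$.
A family of pairs has bounded size if and only if it contains finitely many homeomorphism types.

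\begin{definition}
A decomposition is \textbf{$n$-small} if all its pieces have size at most $n$.
An \textbf{$n$-cut} adds a surface $F$ in the interior of one piece $Z$, where $(Z,F)$ has size at most $n$.
The inverse operation is an \textbf{$n$-merge}.
We write $S\approx_nS'$ if $S$ and $S'$ are joined through $n$-small decompositions by $n$-cuts, $n$-merges and isotopies.
\end{definition}

Nothing in this definition restricts the number of pieces, or the gluing maps between them.

\begin{proposition}\label{prop:translate}
For all $n$ and $b$, there is a number $w$ with the following property.
If $b_1(\M)\leqslant b$ and $S\approx_nS'$, then $\T\sim_w\T'$ for all assemblies $\T$ for $S$ and $\T'$ for $S'$.
\end{proposition}

\begin{proof}
Only finitely many models and genera occur in $n$-small decompositions, so the blocks in their assemblies have boundedly many tetrahedra.
The graph that records how these blocks are glued is a subdivision of the graph of the decomposition, so its first Betti number is at most $b$.
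By~\ref{G:blow} and~\ref{G:cycle}, all such assemblies have treewidth bounded in terms of $n$ and $b$.

By Lemma~\ref{lem:sub}, it therefore suffices to join $\T$ to $\T'$ through such assemblies, using a finite set of substitution rules that depends only on $n$.
We use three kinds of rules, together with their inverses.

\emph{Changing a chain.}
Two non-empty words represent the same mapping class if and only if they are related by the replacements
\[
ea\leftrightarrow a,\qquad ae\leftrightarrow a,\qquad aa^{-1}\leftrightarrow e,\qquad r\leftrightarrow e,
\]
where $a$ is a generator or its inverse, and $r$ is a defining relator.
The chains for the two sides of a replacement are homeomorphic by a map that respects the end parametrisations.
Thus each replacement gives a substitution rule.
These rules connect any two assemblies for $S$ that use the same homeomorphisms $\varphi_Z$, up to isotopy.

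\emph{Changing coordinates on a piece.}
For each $Z$ of size at most $n$, use Theorem~\ref{thm:mcg} to fix finitely many homeomorphisms $\psi\colon\widehat Z\to\widehat Z$, closed under inverses, that generate all isotopy classes.
For each $\psi$, fix a relative assembly for $(\widehat Z,\varnothing)$ that uses $\psi$.
By Observation~\ref{obs:relative}, the resulting rule replaces $\varphi_Z$ with $\varphi_Z\psi$, at the cost of lengthening the adjacent chains.
Hence the first two kinds of rules connect any two assemblies for the same $n$-small decomposition.

\emph{Cutting a piece.}
For each homeomorphism type of pair $(Z,F)$ of size at most $n$, fix a representative $(\widehat Z,\widehat F)$ and a relative assembly for it.
To carry out an $n$-cut along $F\subset Z$, first use the previous rules to arrange that $\varphi_Z(\widehat F)=F$.
Then substitute the relative assembly for $\widehat Z$.
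By Observation~\ref{obs:relative}, this gives an assembly for the new decomposition.
Merges are the reverse of this.
\end{proof}

\subsection{From triangulations to assemblies}\label{subsec:reach}

A triangulation of small treewidth can be cut along small sets of triangles.
However, these sets need not form surfaces, and arbitrarily many of them can share an edge or a vertex.
We separate them one at a time, taking care that the sizes do not grow as we go.

\begin{proposition}\label{prop:reach}
For every $k$, there are numbers $n$ and $w$ with the following property.
If $\T$ is a triangulation of a closed $3$-manifold with $\tw(\T)\leqslant k$, then $\T\sim_w\T'$ for some assembly $\T'$ for an $n$-small decomposition $S$.
Moreover, $S$ has a transverse orientation for which its graph has no directed cycle.
\end{proposition}

\begin{proof}
By applying Lemma~\ref{lem:bary} twice and increasing $k$, we may assume that $\T$ is simplicial.
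Take a rooted binary tree as in~\ref{G:carve}.
For each vertex $\nu$ of this tree, let $A_\nu$ be the union of the tetrahedra below $\nu$.
This is a patch, and its boundary $Y_\nu$ has at most $c=4(k+1)$ triangles.
Because links in $\T$ are connected, $Y_\nu$ is the whole intersection of $A_\nu$ with the union of the other tetrahedra.
Let $N_\nu$ be a regular neighbourhood of $Y_\nu$ in $A_\nu$.
Its frontier in $A_\nu$ is a surface disjoint from $Y_\nu$, which we call its \emph{inner boundary}.

We claim that there are only finitely many pairs $(N_\nu,Y_\nu)$ for a given $c$, up to homeomorphisms that are simplicial on $Y_\nu$.
There are finitely many possibilities for the complex $Y=Y_\nu$.
A regular neighbourhood of $Y$ in the whole manifold consists of:
\begin{itemize}
\item a ball around each vertex, which is the cone on a $2$-sphere containing the link of that vertex in $Y$;
\item a cylinder along each edge, whose cross-section is a disc that meets $Y$ in at least two radii; and
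\item a product neighbourhood of the remainder of each triangle.
\end{itemize}
A graph with at most $c$ edges has finitely many embeddings in the $2$-sphere up to homeomorphism.
Once these embeddings are known, there are finitely many ways, up to isotopy relative to $Y$, to attach the cylinders and the products.
Finally, $N_\nu$ is the closure of a union of components of this neighbourhood minus $Y$.
This proves the claim.

For each of these finitely many types, fix a triangulation that extends the triangulation of $Y$, has full boundary, and has simplicially parametrised inner boundary.
Call these patches \emph{standard collars}.

We now process the vertices of the tree, with children before parents.
Immediately after $\nu$ is processed, the following will hold: $A_\nu$ has been replaced with a patch that is homeomorphic to it relative to $Y_\nu$, and in which a regular neighbourhood of $Y_\nu$ is a standard collar.

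To process $\nu$, define a patch $X$ as follows.
If $\nu$ is a leaf, let $X$ be the tetrahedron $A_\nu$.
Otherwise, let $X$ be the union of the standard collars of the two children $\nu_1$ and $\nu_2$, glued along $Y_{\nu_1}\cap Y_{\nu_2}$.
The boundary of $X$ is the disjoint union of $Y_\nu$ and the inner boundaries of any collars that were used.
Since $X$ is a single tetrahedron or is glued from two standard collars, it belongs to a finite list that depends only on $c$.

For each $X$ on this list, with its distinguished subcomplex $Y_\nu$, make the following choices once and for all.
\begin{itemize}
\item Choose a regular neighbourhood $N$ of $Y_\nu$ in $X$, disjoint from the rest of $\partial X$. It has the same type as $N_\nu$, so we can identify it with a standard collar by a map that is simplicial on $Y_\nu$.
\item The closure $Z$ of $X-N$ is a possibly disconnected $3$-manifold. Its boundary consists of the old and new inner boundaries, all of which are parametrised. Choose a relative assembly for $(Z,\varnothing)$.
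\end{itemize}
Together, these give a substitution rule for $X$.
We process $\nu$ by applying this rule, and we denote the new copy of $Z$ by $Z_\nu$.

Only finitely many rules are used.
To apply Lemma~\ref{lem:sub}, it remains to bound the treewidth between successive substitutions.
Place the tetrahedra of $Z_\nu$, and of the collar of $\nu$ while it survives, at the vertex $\nu$ of the tree.
Place each unprocessed tetrahedron at its leaf.
Every vertex receives boundedly many tetrahedra.
Now consider the edge from $\nu$ to its parent.
If the parent has not been processed, then the face gluings across this edge are the triangles of $Y_\nu$.
Otherwise, they are the triangles in the inner boundary of a standard collar.
In both cases their number is bounded, so~\ref{G:tree} applies.

At the root, $Y_\nu$ and its collar are empty.
The final triangulation is therefore the union of the relative assemblies for the manifolds $Z_\nu$.
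This is an assembly for the decomposition $S$ formed by all the inner boundaries.
Its pieces are the components of the manifolds $Z_\nu$, so they come from a finite list.
Orienting $S$ from children to parents gives no directed cycle.
\end{proof}

\subsection{Thinning with small pieces}\label{subsec:thinning}

Two pieces of bounded size need not have a union of bounded size, because they may be glued by a complicated map.
The next lemma identifies a situation in which the gluing map does not matter.

\begin{lemma}\label{lem:absorb}
Suppose that $F$ cuts a $3$-manifold $X$ into at most $m$ pieces, each of size at most $m$.
Suppose also that each component of $F$ lies, on at least one side, in $\partial_-C$ for some piece $C$ that is a compression body with $\partial_+C\subseteq\partial X$.
Then the size of $(X,F)$ is bounded in terms of $m$.
\end{lemma}

\begin{proof}
Let $F_0$ be a component of $\partial_-C$.
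Any orientation-preserving homeomorphism of $F_0$ can be isotoped to be the identity on a disc, and we may assume that the $1$-handles attached to $F_0\times\{1\}$ have their feet in this disc.
The homeomorphism then extends over $C$, as the identity on the other components of $\partial_-C$.

Since $\partial_+C$ is not glued to anything, changing the gluing along $F_0$ by such a homeomorphism does not change the type of $(X,F)$.
Thus $(X,F)$ is determined by the pieces, the pairing of their boundary components, and one orientation choice for each pair.
This leaves finitely many possibilities.
\end{proof}

When we apply this lemma to a product, or to a product with a ball removed, we may take either end to be $\partial_+$.

\begin{lemma}\label{lem:thin}
For every $n$, there are numbers $g$ and $n'$ with the following property.
Let $S$ be a transversely oriented $n$-small decomposition of a closed irreducible $\M$, with no directed cycle.
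Then $S\approx_{n'}S'$, where $S'$ is a splitting whose thick components have genus at most $g$, and whose thin components are incompressible surfaces of positive genus.
\end{lemma}

\begin{proof}
For each type of piece of size at most $n$, and each partition of its boundary components, fix a Heegaard surface.
Cut each piece of $S$ along the surface that separates its incoming boundary from its outgoing boundary.
This gives a splitting, and there is a number $g\geqslant3$, depending only on $n$, such that:
\begin{equation}\label{eq:bound}
\text{every piece $C$ has $\partial_+C$ of genus at most $g$, and at most $g$ spheres in $\partial_-C$.}\tag{$*$}
\end{equation}
Compression bodies satisfying~\eqref{eq:bound} have bounded size.
Throughout this proof, ``bounded'' means bounded in terms of $g$.

We simplify the splitting using three operations.
Each one preserves~\eqref{eq:bound} and consists of bounded cuts and merges.
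Each one also either deletes a thick component, or replaces it with finitely many thick components of smaller genus.
The multiset of thick genera therefore decreases in a well-founded order, so the process terminates.

To control the spheres, we always operate inside a region $N$ chosen as follows.
If there is no thin sphere, let $N=\M$.
Otherwise, use irreducibility to choose a ball $N$ that is bounded by a thin sphere and has no thin sphere in its interior.
Let $N^*$ be $\M$ in the first case, and the $3$-sphere obtained by capping off $\partial N$ in the second.
The surfaces inside $N$ form a splitting of $N^*$ with no thin sphere.

\emph{Operation 1: weak reduction.}
Suppose that a thick component $H$ is weakly reducible in $N^*$.
Let $A$ and $B$ be the adjacent pieces, and let $D\subset A$ and $E\subset B$ be the two discs; we may isotope the discs off the capping ball.
Let $X$ be a regular neighbourhood of $H\cup D\cup E$.
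Its boundary consists of the surfaces $H_D$ and $H_E$ obtained by compressing $H$ along $D$ and $E$, respectively.
Let $H_{DE}\subset X$ be the surface obtained by compressing along both discs, placed so as to separate $H_D$ from $H_E$.
Proceed as follows.
\begin{enumerate}[label=(\arabic*)]
\item Cut $A$ along $H_D$, and cut $B$ along $H_E$. These cuts are bounded by Lemma~\ref{lem:absorb}.
\item Merge across $H$, so that $X$ becomes a piece.
\item Cut $X$ along $H_{DE}$.
\end{enumerate}
The pairs $(X,H)$ and $(X,H_{DE})$ are determined by $H$ and the two disjoint curves $\partial D$ and $\partial E$.
Up to homeomorphism there are finitely many such configurations of genus at most $g$, so the last two steps are also bounded.

Declare the components of $H_D$ and $H_E$ to be thick, and those of $H_{DE}$ to be thin, all with the orientation inherited from $H$.
This is a splitting: a directed cycle cannot stay inside $A\cup B$, and so would yield a directed cycle in the old graph.
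The new thick components have smaller genus than $H$.
The only spheres in $\partial_-$ of a new piece are $\partial N$ and components of $H_{DE}$.
No new piece meets both kinds, and $H_{DE}$ has at most three components, so~\eqref{eq:bound} is preserved.

\emph{Operation 2: removing a product.}
Suppose that a piece $P$ becomes a product in $N^*$, between a thick component $H$ and a thin component $F$.
Let $C$ and $C'$ be the pieces on the other sides of $H$ and $F$, respectively.
They are distinct, because there is no directed cycle.
Merge across $H$, and then across $F$.
Both merges are bounded by Lemma~\ref{lem:absorb}, applied first to $P$ and then to $C'$.

The union $C\cup P\cup C'$ is a compression body with the same $\partial_+$ as $C'$, and $\partial N$ is the only sphere that can lie in its $\partial_-$.
Up to reversing all orientations, $H$ is the only outgoing arc at $C$, and $F$ is the only outgoing arc at $P$.
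Hence the merges create no directed cycle, and we again have a splitting that satisfies~\eqref{eq:bound}.

\emph{Operation 3: removing a ball.}
Suppose that $N$ is a ball, and that neither of the previous operations applies.
The $3$-sphere has no incompressible surface of positive genus, so Theorem~\ref{thm:thin} shows that $N^*$ contains no thin component.
Its splitting is therefore a single Heegaard surface $H$.
The pair $(N,H)$ has bounded size by Theorem~\ref{thm:standard}, so we may merge across $H$.
Then merge across $\partial N$, which is bounded by Lemma~\ref{lem:absorb}.
The effect is to fill in one sphere in $\partial_-$ of the neighbouring piece.

When no operation applies, we must have $N=\M$.
Thus there are no thin spheres, and the thin components are incompressible by Theorem~\ref{thm:thin}.
\end{proof}

\subsection{Constructing narrow sequences}\label{subsec:proof}

If $\M$ is non-Haken, then the splitting given by Lemma~\ref{lem:thin} has no thin components, so it is a single Heegaard surface.
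In the Haken case, we reach a Heegaard surface by a variant of amalgamation~\cite{Schultens}.

\begin{lemma}\label{lem:amalgamate}
Let $S'$ be a splitting of $\M$ as in Lemma~\ref{lem:thin}.
Then $S'\approx_mH$ for some Heegaard surface $H$ of genus at most $m$, where $m$ depends only on $g$ and $h(\M)$.
\end{lemma}

\begin{proof}
We may assume that there is a thin component.
Forget the transverse orientations.
The thin components cut $\M$ into regions, each of which contains one thick component as a Heegaard surface.

Suppose that some region is a product between two distinct thin components.
Merge across its Heegaard surface, which is bounded by Theorem~\ref{thm:standard}.
Then merge the product with a neighbouring piece across one of its ends, which is bounded by Lemma~\ref{lem:absorb}.
This merely adds a collar to that piece.
By Theorem~\ref{thm:haken}, we can repeat this until at most $h(\M)$ thin components remain.
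Call the resulting decomposition $S$; it has at most $2h(\M)+2$ pieces, all of bounded size.

For each type of piece $Z$, fix a Heegaard surface that cuts it into a handlebody $V_Z$ and a compression body $C_Z$ with $\partial_-C_Z=\partial Z$.
Cut every piece of $S$ in this way.
The union $X$ of the compression bodies $C_Z$ is connected, and $(X,S)$ has bounded size by Lemma~\ref{lem:absorb}.
We may therefore merge across all of $S$, leaving $X$ and the handlebodies $V_Z$ as the only pieces.

There are finitely many possible types for $X$.
For each one, fix a Heegaard surface $H$ that cuts $X$ into a handlebody and a compression body $C$ with $\partial_-C=\partial X$.
Cut along $H$, and then merge across $\partial X$; the merge is bounded by Lemma~\ref{lem:absorb}.
The union of $C$ with the handlebodies $V_Z$ is a handlebody, so $H$ is a Heegaard surface for $\M$ of bounded genus.
\end{proof}

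\begin{lemma}\label{lem:stabilise}
Let $H$ be a Heegaard surface for $\M$ of genus at most $s$, and let $H'$ be obtained by stabilising it once.
Then $H\approx_mH'$, where $m$ depends only on $s$.
\end{lemma}

\begin{proof}
Cut along parallel copies $H_-$ and $H_+$ on the two sides of $H$, and merge across $H$.
Place $H'$ in the product between $H_-$ and $H_+$, and cut along it.
This pair is determined by the genus of $H$, and the cut produces two compression bodies with $\partial_+=H'$.
Finally, merge across $H_-$ and $H_+$.
Every step other than the cut along $H'$ is bounded by Lemma~\ref{lem:absorb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:reach}, we have $\T\sim_w\T'$ and $\U\sim_w\U'$, where $\T'$ and $\U'$ are assemblies for $n$-small decompositions $S_\T$ and $S_\U$ with no directed cycles.
Here $n$ and $w$ depend only on $k$.

By Lemmas~\ref{lem:thin} and~\ref{lem:amalgamate}, there are Heegaard surfaces $H_\T$ and $H_\U$ of genus at most $m$ with $S_\T\approx_mH_\T$ and $S_\U\approx_mH_\U$.
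Here $m$ depends only on $k$ and $h(\M)$.
By Theorem~\ref{thm:stab}, these two surfaces have a common stabilisation of genus at most $s$, where $s=13m$ if $\M$ is non-Haken, and $s=s_\M(m)$ otherwise.
Repeated use of Lemma~\ref{lem:stabilise} now gives $S_\T\approx_{m'}S_\U$, where $m'$ depends only on $m$ and $s$.

By Proposition~\ref{prop:translate}, we have $\T'\sim_{w'}\U'$, where $w'$ depends only on $m'$ and $b_1(\M)$.
Thus $\T\sim_{\max(w,w')}\U$.
In general, this bound depends only on $k$ and $\M$, which proves~(b).
If $\M$ is non-Haken, then $h(\M)=b_1(\M)=0$ and $s=13m$, so the bound depends only on $k$.
This proves~(a).
\end{proof}

\section{Remaining cases}\label{sec:open}

We used the hypothesis that $\M$ is atoroidal only to obtain the function $s_\M$.
A preprint of Johnson~\cite{Johnson} gives a linear bound on the genus of a common stabilisation in an arbitrary closed orientable $3$-manifold.
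Granting that bound, our proof of Theorem~\ref{thm:main}(b) applies without change to every closed orientable irreducible $3$-manifold.

The dependence on $\M$ is harder to remove.
A Haken manifold of small treewidth can have large Heegaard genus, so a uniform argument cannot pass through a single Heegaard surface of bounded genus.
Nevertheless, we expect the following.

\begin{conjecture}\label{conj:uniform}
There is a constant $c$ such that any two triangulations of a closed $3$-manifold with treewidth at most $k$ are joined by a $c(k+1)$-narrow sequence of Pachner moves.
\end{conjecture}

We have not proved a linear bound even for the $3$-sphere.
Our sequences also make free use of 1-4 and 4-1 moves.
We do not know whether one-vertex triangulations of bounded treewidth can be joined by narrow sequences that use only 2-3 and 3-2 moves.

\end{document}
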